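\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{q*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\epsilon}

\title{On the exact compensator of the Snell envelope and the singularity of local times}
\author{Claude}
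\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compensator $A$ of the Snell envelope $S$ of a semimartingale $G$ is known to have a density $\mu\in[0,1]$ with respect to the decreasing part $D^-$ of the drift of $G$. We identify this density. In a Brownian filtration, $\mu=\ind{S=G}$ whenever $D^-$ is absolutely continuous. In the presence of Poisson noise the only correction comes from jumps out of the stopping region. No Markov property, ellipticity or regularity of the free boundary is required. The reason is that, in these filtrations, every local time of every semimartingale is singular with respect to Lebesgue measure. The assumptions are sharp: every predictable $\mu$ with values in $[0,1]$ occurs if the filtration merely has the predictable representation property, or if $D^-$ merely has a given modulus of continuity weaker than Lipschitz. In the Markovian setting we compute the martingale generator of the value function. Applications are given to the early exercise premium and to reflected BSDEs.
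\end{abstract}

\section{Introduction}\label{intro}

An optimal stopping problem asks for the largest value of $\E[G_\tau]$, where $G$ is a gains process and $\tau$ ranges over the stopping times of a filtration $\F$. Its solution is encoded in the Snell envelope $S$, the least supermartingale above $G$ (see El Karoui \cite{EK}). In the Doob-Meyer decomposition $S=M-A$, the compensator $A$ records what is lost by waiting. For an American option, its expected total mass is the early exercise premium.

Suppose that $G$ is a semimartingale, and let $D^-$ be the decreasing part of its predictable finite-variation component. Jacka and Norgilas \cite[Theorem 3.3]{JN} proved that
\begin{equation}\label{JNbound}
dA=\mu\,dD^-\quad\text{for some process $\mu$ with }0\le\mu\le1.
\end{equation}
In the Markovian setting they deduced that the value function $V$ lies in the domain of the martingale generator $\cL$ whenever the payoff does \cite[Theorem 3.11]{JN}. These results do not say what $\mu$ and $\cL V$ are. Since $S$ is a martingale where $S>G$ and equals $G$ elsewhere, the obvious guess is $\mu=\ind{S=G}$. Jacka \cite{J93} showed that this guess can be wrong. We are therefore led to the following.

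\begin{q*}
When is $\mu$ the indicator of the stopping region?
\end{q*}

For continuous filtrations our answer reads as follows (see Theorem \ref{tmain}, which also covers jumps and arbitrary $D^-$):
\begin{equation*}
\parbox{0.8\linewidth}{\textit{in a Brownian filtration, if $D^-$ is absolutely continuous with respect to Lebesgue measure, then $dA=\ind{S=G}\,dD^-$.}}
\end{equation*}

The obstruction to such a formula has long been known: it is the local time of $S-G$ at zero. This goes back to Jacka \cite{J93} for continuous processes. For reflected BSDEs it appears in El Karoui et al.\ \cite[Proposition 4.2]{EKPPQ} (Brownian filtration, It\^o obstacle) and in Cr\'epey and Matoussi \cite[Lemma 3.1]{CM} (jumps). For related work on general filtrations and on obstacles with regulated paths, see Klimsiak \cite{Kl} and Akdim et al.\ \cite{AHO}. In the general results the local time is discarded, or kept as an unknown, and the outcome is the inequality $dA\le\ind{S_-=G_-}dD^-$. As far as we know, exact formulae have been available only in Markovian models with additional structure. Examples are the diffusions considered in \cite{J93}, and the multidimensional Black-Scholes and exponential L\'evy models treated by Klimsiak and Rozkosz \cite{KR16,KRL}.

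We remove the local time by a result which has nothing to do with optimal stopping (Theorem \ref{tsing}): \textit{in a filtration generated by Brownian motions and a Poisson random measure, the local times of every semimartingale are singular with respect to Lebesgue measure.} The proof compares the semimartingale with a copy driven by slightly perturbed noise. This method is due to Tsirelson \cite{Ts}; see also \'Emery and Yor \cite{EY} and Barlow et al.\ \cite{BEKSY}. The closest precedent is Warren \cite{Wa}, who used it to show that one particular process, sticky Brownian motion, cannot live in a Brownian filtration. The new ingredient here is an estimate (Lemma \ref{lkey}) valid for an arbitrary semimartingale, with no control on its volatility or on its jumps.

One would like to drop the two remaining hypotheses, on the filtration and on $D^-$. Theorem \ref{tsharp} shows that this is impossible: without either of them, $\mu$ can be any predictable process allowed by \eqref{JNbound}.

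Section \ref{prelim} collects the tools. In Section \ref{main} we prove the results just described, extend the formula to gains processes which are not semimartingales (Theorem \ref{tlocal}), and compute $\cL V$ (Theorem \ref{tmarkov}). Section \ref{app} contains the applications. Routine proofs and one construction are in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{General framework}

Let $T\in(0,\infty]$, and let $\F=(\cF_t)$ be a filtration on $(\Omega,\cF,\P)$ satisfying the usual conditions. Processes of finite variation are identified with measures on $(0,T]\cap(0,\infty)$. The abbreviation ``a.e.'' refers to $\P\otimes dt$, and $[x]^\pm=\max(\pm x,0)$.

A \emph{gains process} is an adapted c\`adl\`ag process $G$ such that the family $\{G_\tau\}$, indexed by the stopping times $\tau\le T$, is uniformly integrable. If $T=\infty$ we put $G_\infty=\liminf_{t\to\infty}G_t$. Its Snell envelope $S$ is a c\`adl\`ag supermartingale of class (D), with $S_T=G_T$ and $\E[S_t]=\sup_{\tau\ge t}\E[G_\tau]$ (see \cite{EK} or \cite[Appendix I]{DM}). Thus $S=M-A$, where $M$ is a uniformly integrable martingale and $A$ is predictable, increasing and null at zero. The following fact is classical; a proof is recalled in the Appendix.

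\begin{lemma}\label{lsupport}
$A$ is carried by $\{S_-=G_-\}$.
\end{lemma}

If the gains process $G$ is a semimartingale, then it is special. We write $G=G_0+N+D$ for its canonical decomposition, with $D$ predictable and of finite variation, and $D=D^+-D^-$ for the Jordan decomposition.

For a predictable process $K$ of finite variation, $\dot K$ denotes a predictable density of the absolutely continuous part of $dK$. The singular part is carried by a predictable $\P\otimes dt$-null set. We call $K$ \emph{singular} if $\dot K=0$ a.e.

The local time at zero, $L(U)$, of a semimartingale $U$ is defined by Tanaka's formula
\begin{multline}\label{tanaka}
[U_t]^+=[U_0]^++\int_0^t\ind{U_{s-}>0}\,dU_s+\tfrac12L_t(U)\\
+\sum_{s\le t}\big(\ind{U_{s-}>0}[U_s]^-+\ind{U_{s-}\le0}[U_s]^+\big).
\end{multline}
It is continuous, increasing and carried by $\{U_-=U=0\}$ (Protter \cite[Chapter IV, Theorems 68 and 69]{Pr}). Integrating $\ind{U_-=0}$ against \eqref{tanaka} for $U$ and for $-U$, and subtracting, gives
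\begin{equation}\label{zeroset}
\int_0^t\ind{U_{s-}=0}\,dU_s=\sum_{s\le t}\ind{U_{s-}=0}U_s+\tfrac12\big(L_t(U)-L_t(-U)\big),
\end{equation}
where the sum converges absolutely. If $U\ge0$, then $L(-U)=0$. Integrating $\ind{U_-\le0}$ against \eqref{tanaka} for $U$ and for $U-1$ shows in the same way that
\begin{equation}\label{trunc}
L(U)=L\big([U]^+\wedge1\big).
\end{equation}

Now let $U$ be special, with predictable finite-variation part $B$. Then the sum in \eqref{zeroset} has locally integrable variation, and we denote its compensator by $J(U)$. Compensating \eqref{zeroset} yields
\begin{equation}\label{drift}
\ind{U_-=0}\,dB=dJ(U)+\tfrac12\big(dL(U)-dL(-U)\big).
\end{equation}
If every martingale is continuous, the jumps of $U$ are those of $B$, so $J(U)$ is purely atomic.

For a semimartingale gains process we abbreviate $L=L(S-G)$ and $J=J(S-G)$. So $J$ is the compensator of the jumps by which $S-G$ leaves zero. The next identity is known in substance; compare \cite{J93} and \cite[equation (10)]{CM}.

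\begin{lemma}\label{lidentity}
If the gains process $G$ is a semimartingale, then $\ind{S_-=G_-}dD^+=0$ and
\begin{equation}\label{identity}
dA+dJ+\tfrac12\,dL=\ind{S_-=G_-}\,dD^-.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{drift} to $U=S-G\ge0$, for which $B=-A-D$. By Lemma \ref{lsupport}, the left side of \eqref{identity} equals $-\ind{S_-=G_-}dD$. This measure is therefore non-negative, and $D^+$ and $D^-$ are mutually singular.
\end{proof}

In particular, \eqref{JNbound} holds for every semimartingale of class (D). To determine $\mu$ we have to deal with $L$.

\begin{definition}
The filtration $\F$ is \emph{non-sticky} (under $\P$) if $L(U)$ is singular for every semimartingale $U$.
\end{definition}

\begin{definition}
The filtration $\F$ is \emph{Wiener-Poisson} if it is the usual augmentation of the filtration generated by the following independent objects, any of which may be absent:
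\begin{itemize}
\item an initial $\sigma$-field $\mathcal H$;
\item a finite or countable family $W=(W^i)$ of independent Brownian motions;
\item a Poisson random measure $\pi$ with intensity $dt\,\nu(de)$, where $\nu$ is a $\sigma$-finite measure on a standard Borel space.
\end{itemize}
It is \emph{Brownian} if $\pi$ is absent.
\end{definition}

In a Wiener-Poisson filtration, every locally square-integrable martingale null at zero has the form $\int\sigma\cdot dW+\iint\gamma\,d\tilde\pi$. Here $\tilde\pi$ is the compensated measure, $\sigma$ and $\gamma$ are predictable, and $|\sigma|^2+\int\gamma^2d\nu$ is locally integrable in time (see Jacod and Shiryaev \cite[Section III.4]{JS}). Moreover, $\pi$ has no atom at a predictable time.

We shall prove that Wiener-Poisson filtrations are non-sticky. The next lemma, proved in the Appendix, then supplies many more examples.

\begin{lemma}\label{lstable}
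Let $\F$ be non-sticky under $\P$. Then the following are also non-sticky:
\begin{enumerate}
\item $\F$ under any probability equivalent to $\P$;
\item any subfiltration whose semimartingales are all $\F$-semimartingales;
\item when $T=\infty$, the filtration $(\cF_{\Lambda^{-1}(t)})$, where $\Lambda$ is adapted, absolutely continuous and strictly increasing, with $\Lambda_0=0$ and $\Lambda_\infty=\infty$.
\end{enumerate}
\end{lemma}

\subsection{Markovian setting}\label{prelimmark}

Let $X$ be a Hunt process with infinite lifetime on a state space $E$, equipped with its canonical filtration and laws $\P_x$. We suppose that it has a \emph{L\'evy kernel} $n$. That is, $n(x,\{x\})=0$ and, for $F\ge0$, the compensator of $\sum_{s\le t}F(X_{s-},X_s)\ind{X_{s-}\ne X_s}$ is $\int_0^t\int F(X_s,y)\,n(X_s,dy)\,ds$. If $X$ is continuous, then $n=0$. We use the fact that a local martingale of the canonical filtration can jump only when $X$ does (Meyer's theorem; see \cite{CW,Sh}).

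We write $f\in\mathbb D(\cL)$, with $\cL f=k$, if $f(X_t)-f(X_0)-\int_0^tk(X_s)ds$ is a well-defined c\`adl\`ag local martingale under every $\P_x$. Universally measurable $f$ and $k$ are allowed, since value functions need not be Borel. For a Borel payoff $g$ and a constant $\alpha\ge0$, put
\[
G_t=e^{-\alpha t}g(X_t),\qquad V(x)=\sup_\tau\E_x[G_\tau].
\]
Here $T=\infty$; finite horizons are covered by the space-time process. If $G$ is a gains process under every $\P_x$, then its Snell envelope is $e^{-\alpha t}V(X_t)$ (El Karoui et al.\ \cite{ELM}; see \cite[Theorem 2.6]{JN}).

\section{Main results}\label{main}

\subsection{General framework}

\begin{theorem}\label{tmain}
Suppose that $\F$ is Wiener-Poisson or, more generally, non-sticky. Let $G$ be a gains process which is a semimartingale.
\begin{enumerate}
\item We have
\begin{equation}\label{mainformula}
\dot A=\ind{S_-=G_-}\dot D^--\dot J\quad\text{a.e.}
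\end{equation}
\item If $\ind{S_-=G_-}dD^-$ is absolutely continuous, then $L\equiv0$ and
\[
dA=\ind{S_-=G_-}\,dD^--dJ.
\]
\item If, in addition, every martingale is continuous (for instance, if $\F$ is Brownian), then
\[
dA=\ind{S=G}\,dD^-.
\]
\end{enumerate}
Conversely, a filtration in which \eqref{mainformula} holds for every semimartingale gains process is non-sticky.
\end{theorem}

The substance of Theorem \ref{tmain} lies in the following result.

\begin{theorem}\label{tsing}
Let $\F$ be Wiener-Poisson, let $U$ be a semimartingale, and let $\lambda$ be a non-random Radon measure on the time axis. Then, almost surely, $dL(U)$ is singular with respect to $\lambda$. In particular, $\F$ is non-sticky.
\end{theorem}

We prepare the proof in three steps. The idea is that two copies of a non-negative semimartingale, driven by noises which are not perfectly correlated, cannot leave zero together except by a jump. On the other hand, an absolutely continuous local time would force them to do so when the correlation is close to one.

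\paragraph{Reduction.}
We may assume that $T<\infty$. Since $L(U)$ is continuous, we may also assume that $\lambda$ has no atoms. By \eqref{trunc} it suffices to treat a semimartingale $Y$ with values in $[0,1]$. Such a process is special, and both terms of its canonical decomposition have bounded jumps. Hence
\begin{equation}\label{Ydec}
Y=Y_0+B+\int\sigma\cdot dW+\iint\gamma\,d\tilde\pi,
\end{equation}
with $B$ predictable and of finite variation. After stopping, we may assume that for some constant $\beta$,
\begin{equation}\label{bounded}
\int_0^T|dB|+\int_0^T\Big(|\sigma|^2+\int\gamma^2d\nu\Big)dt\le\beta .
\end{equation}
At an atom $(t,e)$ of $\pi$ we have $\Delta Y_t=\gamma_t(e)$, so we can choose $\gamma$ with $Y_-+\gamma\in[0,1]$ everywhere. Put $j=\ind{Y_-=0}\int\gamma\,d\nu\ge0$. Then
\begin{equation}\label{onzero}
j\,dt\le dJ(Y),\qquad\sigma=0\ \text{ a.e.\ on }\{Y_-=0\}.
\end{equation}
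The first statement follows from the definition of $J(Y)$. The second holds because, by \eqref{zeroset}, $\int\ind{Y_-=0}dY$ has finite variation.

Finally, write the Lebesgue decomposition $dB=b\,d\lambda+dB^s$, with $b$ predictable. There is a predictable set $\Gamma_0$ which is not charged by $|dB^s|$ and whose complement is $\P\otimes\lambda$-null. All the jumps of $B$ belong to $B^s$.

\paragraph{Two correlated copies.}
We may work on the product of $(\Omega,\mathcal H,\P)$, with coordinate $\eta$, and the canonical spaces of $W$ and $\pi$. Random variables are then measurable functions of $(\eta,W,\pi)$.

Fix $\rho\in(0,1)$. Take independent $\eta,W,\hat W,\pi^0,\pi^1,\pi^2$, where $\hat W$ is a copy of $W$, the Poisson measure $\pi^0$ has intensity $\rho\,dt\,\nu(de)$, and $\pi^1,\pi^2$ each have intensity $(1-\rho)\,dt\,\nu(de)$. Set
\[
W'=\rho W+\sqrt{1-\rho^2}\,\hat W,\qquad\pi=\pi^0+\pi^1,\qquad\pi'=\pi^0+\pi^2 .
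\]
For a random variable or process $\xi=\xi(\eta,W,\pi)$, write $\xi'=\xi(\eta,W',\pi')$. We need three properties.
\begin{itemize}
\item[(C1)] Exchanging $(W,\pi)$ and $(W',\pi')$ preserves the joint law.
\item[(C2)] In the filtration generated by all six objects, $W,W'$ are Brownian and $\pi,\pi'$ are Poisson. So \eqref{Ydec} and its primed version hold in that filtration, and $d[Y,Y']^c=\rho\,\sigma\cdot\sigma'\,dt$.
\item[(C3)] $\E|\xi-\xi'|\to0$ as $\rho\uparrow1$, for every integrable $\xi$.
\end{itemize}
The first two are immediate. Property (C3) is clear when $\xi$ is a bounded function of $\eta$ multiplied by a bounded Lipschitz function of finitely many variables $W^i_t$ and $\pi(F)$, with each $F$ of finite intensity. Such variables span a dense subspace of $L^1$, and $\xi\mapsto\xi'$ is an isometry, so (C3) follows.

For a function $f(y,z)$ on the quadrant $[0,\infty)^2$, twice differentiable at $(y,z)$, define
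\begin{align*}
\sR f(u,v)&=f(y+u,z+v)-f(y,z)-uf_y-vf_z, &&u\ge-y,\ v\ge-z,\\
\sQ f(u,v)&=\tfrac12\big(f_{yy}|u|^2+2f_{yz}\,u\cdot v+f_{zz}|v|^2\big), &&u,v\in\ell^2 .
\end{align*}
Evaluating these at $(y,z)=(Y_{t-},Y'_{t-})$, put
\begin{align*}
\cA^0f&=\sQ f(\sigma,\sigma')+\int\sR f(\gamma,\gamma')\,d\nu,\\
\cA^1f&=\sQ f(\sigma,0)+\sQ f(0,\sigma')+\int\big(\sR f(\gamma,0)+\sR f(0,\gamma')\big)d\nu,
\end{align*}
and $\cA=\rho\cA^0+(1-\rho)\cA^1$.

Suppose that $f$ is smooth in a neighbourhood of the quadrant, with $|f_y|,|f_z|\le1$ on the quadrant. The pair $(Y,Y')$ jumps by $(\gamma,\gamma')$, $(\gamma,0)$ and $(0,\gamma')$ at the atoms of $\pi^0$, $\pi^1$ and $\pi^2$ respectively. Its only other jumps are $(\Delta B,\Delta B')$, at predictable times. It\^o's formula therefore shows that
\begin{equation}\label{ito}
f(Y,Y')-K^f-\int_0^\cdot\cA f\,dt\quad\text{is a martingale,}
\end{equation}
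where
\[
K^f=\int\big(f_y\,dB+f_z\,dB'\big)+\sum\sR f(\Delta B,\Delta B').
\]
Indeed, the process in \eqref{ito} is a local martingale, and it is bounded by \eqref{bounded}. The jumps of $K^f$ are increments of $f$, so they are at most $|\Delta B|+|\Delta B'|$ in size. Hence $|dK^f|\le|dB|+|dB'|$ and, more precisely,
\begin{equation}\label{Kf}
dK^f\le|dB^s|+|d(B^s)'|+\big(|f_yb|+|f_zb'|\big)d\lambda .
\end{equation}
If also $|f|\le1$ on $[0,1]^2$, then \eqref{ito} gives
\begin{equation}\label{apriori}
\Big|\E\int_0^T\cA f\,dt\Big|\le c:=2+2\beta .
\end{equation}

\paragraph{The estimate at the corner.}
For $0<\eps\le1$ consider
\[
h(y,z)=\frac{yz}{y+z},\qquad f_\eps(y,z)=\frac{yz}{y+z+\eps},\qquad\phi_\eps(y,z)=\frac{\eps^2}{y+z+\eps},
\]
with $h(0,0)=0$. The function $h$ is continuous and concave, $\phi_\eps$ is convex, and $f_\eps$ is concave in each variable separately. The following elementary inequality is proved in the Appendix.

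\begin{lemma}\label{lelem}
Let $0<\delta\le1$. At every point of the quadrant other than the origin,
\[
\sR f_\eps(u,v)\le\delta\,\sR\phi_\eps(u,v)-\frac8\delta\big(\sR h(u,0)+\sR h(0,v)\big),
\]
and the same inequality holds with $\sQ$ in place of $\sR$.
\end{lemma}

\begin{lemma}\label{lkey}
Let $O=\{Y_-+Y'_->0\}$. For each fixed $\rho\in(0,1)$,
\[
\lim_{\eps\downarrow0}\E\int_0^T\one_O\,[\cA^0f_\eps]^+\,dt=0 .
\]
\end{lemma}

\begin{proof}
By convexity, $\cA^0\phi_\eps$ and $\cA^1\phi_\eps$ are non-negative. So \eqref{apriori} gives
\begin{equation}\label{phibound}
\E\int_0^T\cA^0\phi_\eps\,dt\le c/\rho .
\end{equation}
Next apply \eqref{apriori} to the concave function $h(y+\eps,z+\eps)$, for which every term of $\cA^0$ and $\cA^1$ is non-positive. Letting $\eps\downarrow0$ and using Fatou's lemma,
\begin{equation}\label{hbound}
\E\int_0^T\one_O\,(-\cA^1h)\,dt\le c/(1-\rho).
\end{equation}
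It is here that we use $\rho<1$.

Fix $\delta\in(0,1]$, and consider on $O$ the two quantities
\[
\big[\sR f_\eps(\gamma,\gamma')-\delta\,\sR\phi_\eps(\gamma,\gamma')\big]^+,\qquad
\big[\sQ f_\eps(\sigma,\sigma')-\delta\,\sQ\phi_\eps(\sigma,\sigma')\big]^+ .
\]
By Lemma \ref{lelem} and \eqref{hbound}, they are dominated, uniformly in $\eps$, by functions integrable with respect to $\P\otimes dt\otimes\nu$ and $\P\otimes dt$ respectively. They also tend to zero pointwise as $\eps\downarrow0$. This is because $\sR\phi_\eps,\sQ\phi_\eps\ge0$, while away from the origin $\sR f_\eps\to\sR h\le0$ and $\sQ f_\eps\to\sQ h\le0$. Dominated convergence and \eqref{phibound} now give
\[
\limsup_{\eps\downarrow0}\E\int_0^T\one_O\,[\cA^0f_\eps]^+dt\le\delta c/\rho,
\]
and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsing}]
We bound the drift of $f_\eps(Y,Y')$. By separate concavity, $\cA^1f_\eps\le0$. Off $O$ we have $\sigma=\sigma'=0$ a.e.\ by \eqref{onzero}, while $\gamma,\gamma'\ge0$ and
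\[
\sR f_\eps(\gamma,\gamma')=\frac{\gamma\gamma'}{\gamma+\gamma'+\eps}\le\frac{\gamma+\gamma'}4 .
\]
Therefore
\begin{equation}\label{Af}
\cA f_\eps\le\one_O\,[\cA^0f_\eps]^++\tfrac14(j+j')\quad\text{a.e.}
\end{equation}
Also $\partial_yf_\eps=z(z+\eps)/(y+z+\eps)^2$ lies between $0$ and $\ind{z>0}$, and symmetrically for $\partial_zf_\eps$. So \eqref{Kf} gives
\begin{equation}\label{Kfeps}
dK^{f_\eps}\le|dB^s|+|d(B^s)'|+\big(|b|\ind{Y'_->0}+|b'|\ind{Y_->0}\big)d\lambda .
\end{equation}

Let $\Gamma$ be a finite union of sets $F\times(s,t]$ with $F\in\cF_s$, and let $H=\one_\Gamma$. Thus $H=\sum_iH_i\one_{(t_i,t_{i+1}]}$ for a non-random partition $(t_i)$ and $\cF_{t_i}$-measurable indicators $H_i$. Integrate $HH'$ against \eqref{ito} with $f=f_\eps$, and take expectations. Use \eqref{Af}, \eqref{Kfeps}, the bound $HH'\le H\wedge H'$ and the symmetry (C1). Letting $\eps\downarrow0$, Lemma \ref{lkey} yields
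\begin{multline}\label{rhoineq}
\sum_i\E\Big[H_iH_i'\big(h(Y_{t_{i+1}},Y'_{t_{i+1}})-h(Y_{t_i},Y'_{t_i})\big)\Big]\\
\le2\,\E\int_\Gamma|dB^s|+2\,\E\int_\Gamma|b|\ind{Y'_->0}\,d\lambda+\tfrac12\,\E\int_\Gamma j\,dt .
\end{multline}

Now let $\rho\uparrow1$. The sum on the left is finite and $h(y,y)=y/2$. By (C3), the left side tends to $\frac12\E\int H\,dY=\frac12\E\int_\Gamma dB$. On the right, only the middle term depends on $\rho$. For each fixed $t$, (C3) shows that $\ind{Y'_{t-}>0}-\ind{Y_{t-}>0}\to0$ in probability. Since $b$ is $\P\otimes\lambda$-integrable and its law does not depend on $\rho$, we may replace $Y'$ by $Y$ in the limit. Together with \eqref{onzero}, this gives
\begin{equation}\label{limitineq}
\E\int_\Gamma dB\le4\,\E\int_\Gamma|dB^s|+4\,\E\int_\Gamma|b|\ind{Y_->0}\,d\lambda+\E\int_\Gamma dJ(Y).
\end{equation}

Both sides of \eqref{limitineq} are finite signed measures in $\Gamma$, and the sets considered so far form an algebra generating the predictable $\sigma$-field. By the monotone class theorem, \eqref{limitineq} holds for every predictable $\Gamma$. Choose $\Gamma=\Gamma_0\cap\{Y_-=0\}$. The first two terms on the right vanish, and by \eqref{drift} what remains is
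\[
\tfrac12\,\E\int_\Gamma dL(Y)\le0 .
\]
As $L(Y)$ is carried by $\{Y_-=0\}$, it is carried by the complement of $\Gamma_0$. That set is $\P\otimes\lambda$-null, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
By Theorem \ref{tsing} we may suppose that $\F$ is non-sticky, so that $\dot L=0$. Taking absolutely continuous parts in \eqref{identity} proves the first claim.

Under the hypothesis of the second claim, the three non-negative measures on the left of \eqref{identity} are absolutely continuous. Since $L$ is also singular, it vanishes. Under the hypothesis of the third, $J$ is purely atomic, so it vanishes as well. It remains to note that $\{S_-=G_-\}$ and $\{S=G\}$ differ at only countably many times, at which $D^-$ has no mass in the sense that matters: on $\{S_-=G_-\}$ it has no atoms by hypothesis. If $S_{t-}>G_{t-}$ and $S_t=G_t$, then $\Delta A_t=0$ by Lemma \ref{lsupport}, so $\Delta D_t=S_{t-}-G_{t-}>0$ and $\Delta D^-_t=0$. Hence $\ind{S_-=G_-}dD^-=\ind{S=G}dD^-$.

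For the converse, take a semimartingale $U$ and a finite $q\le T$. Put $G_t=-[q-t]^+\big([U_t]^+\wedge1\big)$. Then $G\le0$ and $G_T=0$, so $S=0$. Integration by parts, \eqref{zeroset} and \eqref{trunc} give $dL(S-G)=[q-t]^+dL(U)$. Comparing \eqref{mainformula} with \eqref{identity}, we see that $L(U)$ is singular on $(0,q)$.
\end{proof}

The absolutely continuous part of $A$ is determined locally by $G$. For this reason the semimartingale hypothesis can be dispensed with.

\begin{theorem}\label{tlocal}
Let $\F$ be non-sticky and let $G$ be any gains process. Let $\tilde G$ be any special semimartingale, with predictable finite-variation part $\tilde D$, and put $\tilde J=J(S-\tilde G)$. Then
\[
\dot A=-\ind{S_-=G_-}\big(\dot{\tilde D}+\dot{\tilde J}\big)\quad\text{a.e.\ on }\{G_-=\tilde G_-\}.
\]
If every martingale is continuous, then $\dot{\tilde J}=0$.
\end{theorem}

\begin{proof}
Apply \eqref{drift} to $U=S-\tilde G$. Both local times are singular, so $-\dot A-\dot{\tilde D}=\dot{\tilde J}$ a.e.\ on $\{S_-=\tilde G_-\}$. On $\{S_->G_-\}$ we have $\dot A=0$ by Lemma \ref{lsupport}. The last statement was noted after \eqref{drift}.
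\end{proof}

\subsection{Sharpness of the assumptions}

Let $C\not\equiv0$ be a continuous, adapted, increasing process. We say that $C$ \emph{leaves $\mu$ free} if, for every predictable $\theta$ with values in $[0,1]$, there is a continuous semimartingale gains process such that $D^+$ is absolutely continuous and
\[
D^-=C,\qquad S=G\quad dC\text{-a.e.},\qquad dA=\theta\,dC .
\]
For such a $C$, nothing beyond \eqref{JNbound} is true, even on the stopping region.

\begin{theorem}\label{tsharp}
\begin{enumerate}
\item Suppose that every martingale is continuous. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $dA=\ind{S=G}dD^-$ for every continuous semimartingale gains process with absolutely continuous $D^-$;
\item[(b)] some $C$ with $dC\le dt$ leaves $\mu$ free.
\end{itemize}
Case (b) occurs in a filtration in which every martingale is a stochastic integral with respect to a single Brownian motion.
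\item Let $T=1$ and let $\F$ be generated by a one-dimensional Brownian motion. Let $\varphi$ be continuous and increasing, with $\varphi(0)=0$ and $\varphi(r)/r\to\infty$ as $r\downarrow0$. Then some $C$ with $C_t-C_s\le\varphi(t-s)$ for all $s<t$ leaves $\mu$ free.
\end{enumerate}
\end{theorem}

Thus, in a Brownian filtration, a Lipschitz $D^-$ forces $\mu=\ind{S=G}$, and no weaker modulus of continuity imposes any restriction beyond \eqref{JNbound}.

We use the balayage formula of Az\'ema and Yor (see Revuz and Yor \cite[Theorem VI.4.2]{RY}). Let $Z$ be a continuous semimartingale, and put $\zeta_t=\sup\{s<t:Z_s=0\}$, with $\sup\emptyset=0$. Then, for bounded predictable $k$,
\begin{equation}\label{balayage}
k_{\zeta_t}Z_t=k_0Z_0+\int_0^tk_{\zeta_s}\,dZ_s .
\end{equation}
We have $\zeta_s=s$ at all but countably many zeros of $Z$. Hence $k_{\zeta}\,dK=k\,dK$ whenever $K$ is continuous and carried by $\{Z=0\}$.

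Call $Z$ a \emph{reflected martingale} on $[0,q]$, where $q\le T$ is finite, if $Z=M^Z+K\ge0$ and:
\begin{itemize}
\item $M^Z$ is a continuous square-integrable martingale null at zero;
\item $K\not\equiv0$ is continuous, increasing, null at zero and carried by $\{Z=0\}$.
\end{itemize}
By Skorokhod's lemma, $K_t=\max_{s\le t}(-M^Z_s)$, so $K_q$ and $\sup Z$ are square-integrable.

\begin{lemma}\label{lfree}
If $Z$ is a reflected martingale on $[0,q]$, then $C_t=\int_0^{t\wedge q}(1-s/q)\,dK_s$ leaves $\mu$ free.
\end{lemma}

\begin{proof}
Given $\theta$, put $k=1-\theta$ and
\[
Y_t=[1-t/q]^+k_{\zeta_t}Z_t,\qquad\tilde S=-\int_0^\cdot\theta\,dC,\qquad G=\tilde S-Y,
\]
where $Y=0$ after $q$. By \eqref{balayage}, $G$ is a continuous semimartingale. It has an integrable supremum, and
\[
dD=-dC+q^{-1}\ind{t<q}k_{\zeta_t}Z_t\,dt .
\]
The two terms are carried by $\{Z=0\}$ and $\{Z>0\}$ respectively. So $D^-=C$ and $D^+$ is absolutely continuous.

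The decreasing process $\tilde S$ dominates $G$, so $\tilde S\ge S$. Let $\tau=\inf\{s\ge t:Y_s=0\}$, which is at most $t\vee q$. Since $C$ is carried by $\{Y=0\}$, we have $G_\tau=\tilde S_\tau=\tilde S_t$. Hence $S=\tilde S$, and the remaining claims follow.
\end{proof}

\begin{example}\label{esticky}
Sticky Brownian motion is the non-negative solution of
\[
dZ=\ind{Z>0}\,dW+\ind{Z=0}\,dt,\qquad Z_0=0 .
\]
A weak solution exists, and the joint law of $(Z,W)$ is unique (Chitashvili \cite{Ch}; Engelbert and Peskir \cite{EP}). By this uniqueness and \cite[Theorem III.4.29]{JS}, every martingale in the filtration of $(Z,W)$ is a stochastic integral with respect to $W$. On any interval $[0,q]$, $Z$ is a reflected martingale with $dK=\ind{Z=0}dt$.
\end{example}

\begin{proof}[Proof of Theorem \ref{tsharp}]
For the second claim, we construct in the Appendix (Lemma \ref{lmodulus}) a reflected martingale whose increasing part has modulus $\varphi$. Lemma \ref{lfree} then applies.

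In the first claim, (a) and (b) exclude each other (take $\theta=0$). Example \ref{esticky} and Lemma \ref{lfree} prove the last sentence. It remains to show that if (a) fails for some $G$, then there is a reflected martingale with $dK\le dt$.

By \eqref{identity}, $A$ is continuous. So $Y=S-G$ is continuous, $J=0$, and $L(Y)$ is absolutely continuous and not identically zero. Let $\zeta$ now refer to the zeros of $Y$. For rational $q\in(0,T)$, let $K^q$ be the dual predictable projection of the non-adapted increasing process
\[
I^q_t=\ind{Y_q>0}\ind{0<\zeta_q\le t}.
\]

Suppose that every $K^q$ is singular. Then there is a predictable set $\Gamma\subset\Omega\times(0,T]$, with $\P\otimes dt$-null complement, which no $K^q$ charges. It follows that $\one_\Gamma(\zeta_q)Y_q=0$ a.s.\ for every such $q$. By \eqref{balayage}, $\int\one_\Gamma(\zeta_s)\,dY_s$ vanishes identically. Integrating $\ind{Y=0}$ against this process and using \eqref{zeroset}, we get $\one_\Gamma\,dL(Y)=0$. This is a contradiction.

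Hence some $K^q$ is not singular. Choose a predictable $k$ with values in $[0,1]$ such that $K=\int k\,dK^q$ is not identically zero and $dK\le dt$. Then $K$ is the dual predictable projection of $I=k_{\zeta_q}I^q$. Let $Z$ be the optional projection of $I$. On $[0,q]$, the process $Z-K$ is a bounded martingale null at zero, so $Z$ is continuous.

The process $I$ can jump only at a zero of $Y$ before $q$. So $K$ is carried by $\{Y=0\}\cap[0,q]$. On $\{Y_q>0\}$ there is no zero of $Y$ in $(\zeta_q,q]$. Therefore
\[
\E\int_0^qZ\,dK=\E\int_0^qI\,dK\le\E\big[(K_q-K_{\zeta_q})\ind{Y_q>0}\big]=0 .
\]
Thus $Z$ is a reflected martingale on $[0,q]$, as required.
\end{proof}

\subsection{Markovian setting}

We return to the setting of Section \ref{prelimmark}.

\begin{assumption}\label{amarkov}
Under every $\P_x$, the canonical filtration of $X$ is non-sticky.
\end{assumption}

\begin{example}
Suppose that, for each starting point, $X$ can be realised as a process which is adapted to a Wiener-Poisson filtration and Markov with respect to it. Then the martingales of the canonical filtration remain martingales in the larger one. So Assumption \ref{amarkov} holds, by Theorem \ref{tsing} and Lemma \ref{lstable}. This covers L\'evy processes and Markovian strong solutions of SDEs with jumps, however degenerate or irregular the coefficients. Lemma \ref{lstable} also covers the weak solutions obtained from these by Girsanov's theorem or by an absolutely continuous time change.
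\end{example}

\begin{theorem}\label{tmarkov}
Let Assumption \ref{amarkov} hold. Suppose that $g\in\mathbb D(\cL)$ and that $e^{-\alpha t}g(X_t)$ is a gains process under every $\P_x$. Then $V\in\mathbb D(\cL)$, and one may take
\begin{equation}\label{LV}
(\cL-\alpha)V(x)=\ind{V(x)=g(x)}\Big((\cL-\alpha)g(x)+\int(V-g)(y)\,n(x,dy)\Big).
\end{equation}
The right side is set to zero wherever the integral diverges.
\end{theorem}

\begin{proof}
Fix $\P_x$. Here $dD=e^{-\alpha t}(\cL-\alpha)g(X_t)\,dt$. By Theorem \ref{tmain} and Lemma \ref{lidentity},
\[
-dA=\ind{S_-=G_-}\,dD+dJ .
\]
Both $A$ and $D$ are continuous. So $S-G=e^{-\alpha t}(V-g)(X_t)$ has the same jumps as a local martingale, and therefore jumps only when $X$ does. By the definition of the L\'evy kernel,
\[
dJ=\ind{S_{t-}=G_{t-}}e^{-\alpha t}\int(V-g)(y)\,n(X_t,dy)\,dt .
\]
In particular, this integral is finite a.e.\ on $\{S_-=G_-\}$. That set coincides a.e.\ with $\{V(X)=g(X)\}$. Hence $-dA=e^{-\alpha t}k(X_t)\,dt$, where $k$ is the right side of \eqref{LV}. Since $e^{-\alpha t}V(X_t)+A_t$ is a martingale, integration by parts completes the proof.
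\end{proof}

\begin{remark}
Assumption \ref{amarkov} cannot be omitted, even for a Feller diffusion. For sticky Brownian motion, take $\alpha=0$ and $g(x)=e^{-x}-1$. By recurrence $V=0$, so $\cL V=0$. However, $\cL g(0)=-1$, and the process spends positive time in the stopping region $\{0\}$.

We do not know whether Assumption \ref{amarkov} holds for every uniformly elliptic diffusion in dimension two or more when no strong solution exists.
\end{remark}

\section{Applications: early exercise premium, reflected BSDEs}\label{app}

Throughout this section $T<\infty$ and $\F$ is Brownian. The same proofs work in any non-sticky filtration whose martingales are continuous.

\subsection{The early exercise premium}

Equation \eqref{semilinear} below is related to the maximal characterisation of $S$ in \cite{J93}. In the Black-Scholes model it corresponds to the semilinear equation studied by Benth et al.\ \cite{BKR} and by Klimsiak and Rozkosz \cite{KR11}.

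\begin{corollary}\label{cpremium}
Let $G$ be a semimartingale gains process with absolutely continuous $D^-$. Then $S$ is the unique adapted c\`adl\`ag process $U$ such that $\int_0^T\ind{U\le G}dD^-$ is integrable and
\begin{equation}\label{semilinear}
U_t=\E\Big[G_T+\int_t^T\ind{U_s\le G_s}\,dD^-_s\,\Big|\,\cF_t\Big],\qquad0\le t\le T .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{tmain}, $S$ is a solution. If $U$ is another, then $U-S$ is continuous and of class (D), with drift $(\ind{S\le G}-\ind{U\le G})\,dD^-$. This drift is non-negative where $U>S$, non-positive where $U<S$, and zero where $U=S$. By Tanaka's formula, $|U-S|$ is a submartingale. It vanishes at $T$, so it vanishes identically.
\end{proof}

\begin{example}
Let $G=\max_{i\le m}G^i$, where each $G^i$ is a continuous semimartingale of class (D) with drift $d^i_t\,dt$. Tanaka's formula gives $dD^-\le\sum_i|d^i_t|\,dt$, so $A$ is absolutely continuous. By Theorem \ref{tlocal}, $\dot A=-d^i$ a.e.\ on $\{S=G^i\}$. This covers puts, calls, spreads, baskets and options on a maximum.

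For instance, let $dP=P\big((r-\delta)\,dt+\sigma\cdot dW\big)$, where $r\ge0$, $\delta$ and $\sigma$ are arbitrary predictable processes for which the integrals exist. Put $\Delta_t=\exp(-\int_0^tr_s\,ds)$, and consider the put $G=\Delta\,[\kappa-P]^+$ with $P_0>0$. Taking $G^1=0$ and $G^2=G\vee\Delta(\kappa-P)$ locally as $\Delta(\kappa-P)$, that is, applying Theorem \ref{tlocal} with $\tilde G=0$ and with $\tilde G=\Delta(\kappa-P)$, we obtain
\[
\E[S_0]=\E[G_T]+\E\int_0^T\Delta_t\,(r_t\kappa-\delta_tP_t)\ind{S_t=G_t>0}\,dt .
\]
The volatility may be path-dependent or rough, and it may vanish.
\end{example}

\subsection{Reflected BSDEs}

Let $\xi$ be an obstacle with $d\xi=u\,dt+v\cdot dW$. Let $(Y,Z,K)$ solve the reflected equation
\[
dY_t=-f(t,Y_t,Z_t)\,dt-dK_t+Z_t\cdot dW_t,\qquad Y\ge\xi,
\]
with $K$ continuous, increasing and carried by $\{Y=\xi\}$. The upper bound of \cite[Proposition 4.2]{EKPPQ} is always attained.

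\begin{corollary}
We have $dK_t=\ind{Y_t=\xi_t}\,[f(t,Y_t,Z_t)+u_t]^-\,dt$.
\end{corollary}

\begin{proof}
Applying \eqref{drift} to $Y-\xi$ gives $dK+\frac12dL(Y-\xi)=-\ind{Y=\xi}(f+u)\,dt$. So $L(Y-\xi)$ is absolutely continuous, and it vanishes by Theorem \ref{tsing}. As $dK\ge0$, the formula follows.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lmodulus}
In the setting of the second part of Theorem \ref{tsharp}, there is a reflected martingale on $[0,1]$ with $K_t-K_s\le\varphi(t-s)$ for all $s<t$.
\end{lemma}

\begin{proof}
We construct a reflecting diffusion whose speed measure is very heavy near zero. The numbers $\eta_k=\sup_{i\ge k}2^{-i}/\varphi(2^{-i})$ decrease to zero. Choose smooth $w_k\ge0$, supported in $(4^{-k-1},4^{-k})$, with integral $\eta_k-\eta_{k+1}$. Put
\[
w(y)=1+y^{-1/2}+\sum_{k\ge0}w_k(y),\qquad m(a)=\int_0^aw(y)\,dy .
\]
Then $m$ is finite, and
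\begin{equation}\label{mbound}
r/m(r^2)\le\varphi(r)\quad\text{for }r=2^{-k}.
\end{equation}
Let $\varsigma=w^{-1/2}$, with $\varsigma(0)=0$. This function is continuous, bounded by one, and Lipschitz on each $[1/n,\infty)$.

\emph{Construction.} Let $Z^n=1/n+M^n+K^n$, where $M^n=\int\varsigma(Z^n)\,dW$, be the strong solution reflected at the level $1/n$. On $\{Z^{n+1}>Z^n\}$ we have $dK^{n+1}=0$. So It\^o's formula for $([Z^{n+1}-Z^n]^+)^2$ and Gronwall's lemma give $Z^{n+1}\le Z^n$.

Let $Z=\lim_nZ^n$. By bounded convergence and Doob's inequality, $M^n\to M^Z:=\int\varsigma(Z)\,dW$ uniformly in $L^2$. Since $K^n_t=\max_{s\le t}(-M^n_s)$, we obtain $Z=M^Z+K$ with $K_t=\max_{s\le t}(-M^Z_s)$. This $K$ is carried by $\{Z=0\}$.

To see that $K\not\equiv0$, let $\Phi(y)=2\int_0^ym(a)\,da$. This function is increasing, has quadratic growth, and satisfies $\frac12\varsigma^2\Phi''=1$ on $(0,\infty)$. It\^o's formula gives $\E[\Phi(Z^n_1)]\ge1$. By dominated convergence, $\E[\Phi(Z_1)]\ge1$. Hence $\E[K_1]=\E[Z_1]>0$.

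\emph{Modulus of continuity.} For $a>0$ define
\[
\psi(y)=1+\frac1{a\,m(a)}\int_{y\wedge a}^a\big(m(a)-m(x)\big)\,dx .
\]
Then $1\le\psi\le2$ and $\psi'(0)=-1/a$. Moreover, $\psi'$ is absolutely continuous, with $\varsigma^2\psi''\le1/(a\,m(a))$. By It\^o's formula,
\[
\psi(Z_t)\exp\Big(\frac{K_t-t/m(a)}{2a}\Big)
\]
is a positive local supermartingale, hence a supermartingale. Consequently
\[
\E\exp\Big(\frac{K_{t+r}-K_t-r/m(a)}{2a}\Big)\le2 .
\]
Take $r=2^{-k}$ and $a=r^2$. By \eqref{mbound} and Markov's inequality,
\[
\P\big(K_{t+r}-K_t>\varphi(r)+r\big)\le2e^{-1/(2r)} .
\]
By the Borel-Cantelli lemma, almost surely, for all large $k$, the increment of $K$ over every dyadic interval of length $2^{-k}$ is at most $2\varphi(2^{-k})$. An interval with length in $[2^{-k},2^{-k+1})$ is covered by three such intervals. Hence
\[
\Xi_t=\sup_{0\le s<s'\le t}\frac{K_{s'}-K_s}{\varphi(s'-s)}
\]
is almost surely finite for $t\le1$. Choose $c_0>0$ with $\P(\Xi_1\le c_0,\,K_1>0)>0$, and let $\tau=\inf\{t:\Xi_t>c_0\}\wedge1$. The process $\Xi$ is adapted, increasing and left-continuous, so $\Xi_\tau\le c_0$. Then $Z_{\cdot\wedge\tau}/c_0$ has all the required properties.
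\end{proof}

\subsection{Proofs of results in Section \ref{prelim}}

\begin{proof}[Proof of Lemma \ref{lsupport}]
We follow \cite[Lemma A.2]{JN}. Let $Y=S-G$. For rational $t<T$ and rational $\eps>0$, put $\kappa=\inf\{s\ge t:Y_s\le\eps\}\wedge T$. Choose stopping times $\tau_n\ge t$ with $\E[G_{\tau_n}]\to\E[S_t]$. Then
\[
\E[Y_{\tau_n}]+\E[A_{\tau_n}-A_t]=\E[S_t]-\E[G_{\tau_n}]\to0 .
\]
So $\P(\tau_n<\kappa)\le\P(Y_{\tau_n}>\eps)\to0$, and $A_\kappa=A_t$ follows. The countably many intervals $(t,\kappa]$ cover $\{Y_->0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lstable}]
In the first two cases, a semimartingale of the new setting is also one of the old. The stochastic integral in \eqref{tanaka} is the same in both settings, and hence so is the local time.

In the third case, let $\hat U$ be a semimartingale of the time-changed filtration. Then $U=\hat U_\Lambda$ is an $\F$-semimartingale, and \eqref{tanaka} gives $L(U)=L(\hat U)_\Lambda$. If $dL(U)$ is carried by a Lebesgue-null set $F$, then $dL(\hat U)$ is carried by $\Lambda(F)$. This set is null because $\Lambda$ is absolutely continuous.
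\end{proof}

\subsection{Proofs of results in Section \ref{main}}

\begin{proof}[Proof of Lemma \ref{lelem}]
Write $\Sigma=y+z>0$, $s=\Sigma+\eps$ and $s'=s+u+v\ge\eps$. Let $(p,q,r)=(y,z,\eps)/s$. Direct calculation gives
\begin{align*}
\sR f_\eps(u,v)&=\frac{-(qu-pv)^2+r(uv-qu^2-pv^2)}{s'}\le\frac{\eps uv}{ss'},\\
\sR\phi_\eps(u,v)&=\frac{\eps^2(u+v)^2}{s^2s'},\\
\Pi:=-\sR h(u,0)-\sR h(0,v)&=\frac{z^2u^2}{\Sigma^2(\Sigma+u)}+\frac{y^2v^2}{\Sigma^2(\Sigma+v)},
\end{align*}
with $0/0=0$. There is nothing to prove if $uv\le0$. By symmetry we may therefore assume that $uv>0$ and $|u|\le|v|$. Then $uv\le|u||u+v|$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\sR f_\eps(u,v)\le\delta\,\sR\phi_\eps(u,v)+\frac{u^2}{4\delta s'} .
\end{equation}
Note that $y^2+z^2\ge\Sigma^2/2$.

\emph{Case $u,v>0$.} The function $x\mapsto x^2/(\Sigma+x)$ is increasing on $[0,\infty)$. So $\Pi\ge u^2/(2(\Sigma+u))\ge u^2/(2s')$, and \eqref{amgm} gives the result.

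\emph{Case $u,v<0$.} Here $0<|u|\le y$ and $0<|v|\le z$. We claim that
\begin{equation}\label{Pibound}
\frac{u^2}{\Sigma+v}\le4\Pi .
\end{equation}
If $|v|\ge\Sigma/2$, the second term of $\Pi$ is at least $y^2/(4(\Sigma+v))$, which suffices. If $|v|<\Sigma/2$, then
\[
\Pi\ge\frac{z^2u^2+y^2v^2}{\Sigma^3}\ge\frac{u^2}{2\Sigma}\ge\frac{u^2}{4(\Sigma+v)} .
\]
This proves \eqref{Pibound}.

Now observe that $\Sigma+v\le s'+|u|$. If $s'\ge|u|$, then \eqref{Pibound} gives $u^2/s'\le8\Pi$, and we conclude by \eqref{amgm}. If $s'<|u|$, then, using $\eps\le s'$ and $|v|\le s$,
\[
\sR f_\eps(u,v)\le\frac\eps{s'}\,\frac{|v|}s\,|u|\le|u|\le\frac{2u^2}{\Sigma+v}\le8\Pi .
\]
This completes the proof for $\sR$.

For $\sQ$, first let $y,z>0$ and let $u,v$ be real. Apply the inequality just proved to $(tu,tv)$, divide by $t^2$, and let $t\downarrow0$. The resulting inequality extends by continuity to all $(y,z)\ne(0,0)$. Summing over coordinates extends it to $u,v\in\ell^2$.
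\end{proof}

\end{document}
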